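# On the Complexity of Bounded Approximants of Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the complexity of approximating a labeled Markov chain by one with at most $k$ states, with the error measured by the probabilistic bisimilarity distance. Bacci, Bacci, Larsen and Mardare showed that the threshold problem is NP-hard and in PSPACE, and left open whether it is in NP. We prove that it is $\exists\mathbb R$-complete, for every rational discount factor and already for two labels. For every fixed $k\ge 3$ it is NP-complete, and so is approximating the optimum to a precision given in binary. The lower bounds are built from the centroids of perturbed bisimulations.

## 1 Introduction

The cost of verifying a labeled Markov chain (LMC) grows with its number of states, so large models are commonly replaced by smaller ones before they are analyzed [3]. If no error is tolerated, the best replacement is the quotient under probabilistic bisimilarity [13]. It can be computed efficiently, but it need not be any smaller than the model.

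Further reduction requires a measure of the error. A standard one is the *bisimilarity distance* $\delta_\lambda$ with discount factor $\lambda\in(0,1]$ [6, 20]. It vanishes exactly on bisimilar states and is computable in polynomial time. For $\lambda=1$, it bounds the difference in the probability of every LTL property [4].

Bacci, Bacci, Larsen and Mardare [2] introduced the corresponding minimization problem. Their *bounded approximant problem* $\mathrm{BA}_\lambda$ asks whether a given LMC is within distance $\varepsilon$ of some LMC with at most $k$ states. They placed it in PSPACE by a bilinear program, proved NP-hardness for growing $k$, and showed that optimal approximants can be irrational. They left membership in NP open and suspected hardness for the square-root-sum problem. To the best of our knowledge, both questions have remained unanswered.

A different approach to reduction is to perturb the transition probabilities until an exact quotient appears [11]. Spork, Baier, Katoen, Piribauer and Quatmann [19] formalize this as *$\varepsilon$-perturbed bisimulation*. They characterize it by a *centroid property*: each equivalence class needs one distribution that is close to the distributions of all its members. Since centroids can be found class by class with linear programming, the associated decision problems are in NP. The problem $\mathrm{BA}_\lambda$ is not considered there.

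We use centroids to prove lower bounds for $\mathrm{BA}_\lambda$. We construct LMCs that carry a perturbed bisimulation with exactly $k$ classes, and show that no approximant with $k$ states does better than a choice of one centroid per class. Under the bisimilarity distance, these choices are no longer independent. A path that visits several classes multiplies their parameters, and this suffices to encode arbitrary polynomials. Table 1 summarizes the outcome.

**Table 1.** Complexity of bounded approximants, for every rational $\lambda\in(0,1]$.

| Variant | Known from [2] | This paper |
|---|---|---|
| $k$ part of the input | NP-hard, in PSPACE | $\exists\mathbb R$-complete |
| $k\ge3$ fixed | in PSPACE | NP-complete |
| additive error given in binary | in PSPACE | NP-complete promise problem |

$\exists\mathbb R$-hardness is known for parametric Markov chains [10], and for minimizing the bisimilarity distance over the memoryless strategies of a labeled Markov decision process [12]. In both settings the input prescribes the transition graph and the position of the unknowns. In $\mathrm{BA}_\lambda$ it prescribes only the number of states, so a reduction has to force everything else.

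**Main Contributions.** Our results are the following.

1. We show that $\mathrm{BA}_\lambda$ is $\exists\mathbb R$-complete, even for two labels (Theorem 4.3). Hence it is hard for square-root-sum, and it is in NP iff $\mathrm{NP}=\exists\mathbb R$ (Corollary 4.4). This settles both questions of [2].
2. Closest approximants with three states can require any prescribed real algebraic number. With more states, they can require doubly exponentially small probabilities (Proposition 4.5).
3. For every fixed $k\ge3$ the problem is NP-complete (Theorem 5.2). For $k=3$, hardness holds with two labels and a single free transition probability.
4. If an additive error given in binary is tolerated, the problem is NP-complete, also in the undiscounted case (Theorem 5.4).

**Structure.** Section 2 fixes notation. Section 3 relates closest approximants to centroids. Section 4 treats a size bound that is part of the input, and Section 5 treats fixed size and bounded precision. Section 6 concludes. Proofs not given in the main text are in the appendix.

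## 2 Preliminaries

**Distributions.** Let $[n]=\{1,\dots,n\}$. A *coupling* of distributions $\mu,\mu'$ on finite sets is a joint distribution with marginals $\mu$ and $\mu'$. The couplings form a polytope $\Omega(\mu,\mu')$.

**Labeled Markov chains.** An LMC $\mathcal M=(S,P,s_{init},l)$ has a finite state set $S$, a distribution $P(s)$ on $S$ for each $s\in S$, an initial state, and a labeling $l$. Input LMCs have rational probabilities written in binary. Approximants may have real probabilities. States of different LMCs are compared in the disjoint union.

**Bisimilarity distance.** Fix a rational $\lambda\in(0,1]$. For $d\colon S\times S\to[0,1]$, let $\Delta(d)(s,t)=1$ if $l(s)\neq l(t)$, and otherwise
$$\Delta(d)(s,t)=\lambda\cdot\min_{\omega\in\Omega(P(s),P(t))}\ \sum_{s',t'}\omega(s',t')\,d(s',t').$$
The distance $\delta=\delta_\lambda$ is the least fixed point of $\Delta$. It is a pseudometric [4, 20], and $\delta(\mathcal M,\mathcal N)$ denotes the distance of the initial states. We use three elementary facts.

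- **(D1)** If $\Delta(d)\le d$, then $\delta\le d$.
- **(D2)** If $h_j(s)$ is the probability of seeing a fixed label after exactly $j$ steps from $s$, then $\delta(s,t)\ge\lambda^j|h_j(s)-h_j(t)|$.
- **(D3)** If $P(s)(s')=p>0$, then for every $t$ there is a state $t'$ of the same LMC as $t$ with $\delta(s',t')\le\delta(s,t)/(\lambda p)$.

The first is the Knaster–Tarski theorem. The second follows from $\delta=\Delta(\delta)$ by induction on $j$. The third holds because every coupling puts mass $p$ on pairs $(s',\cdot)$.

**Bounded approximants.** An instance $(\mathcal M,k,\varepsilon)$ of $\mathrm{BA}_\lambda$, with $\varepsilon$ rational, is positive iff some LMC $\mathcal N$ with at most $k$ states satisfies $\delta(\mathcal M,\mathcal N)\le\varepsilon$. We may assume $k<|S|$. By adding unreachable states, we may also assume that $\mathcal N$ has exactly $k$ states.

**Perturbed bisimulation.** An equivalence on $S$ is an *$\varepsilon$-perturbed bisimulation* if it becomes a bisimulation after each $P(s)$ is changed by at most $\varepsilon$ in $L_1$-distance. By [19], an equivalence that respects labels has this property iff every class has a *centroid*. This is a distribution on classes that differs from each member's distribution by at most $\varepsilon/2$ on every union of classes.

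**Real arithmetic.** The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the truth of existential sentences over the reals. It lies between NP and PSPACE. We use the following published results.

- **(R1)** It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $X=1$, $X+Y=Z$ and $XY=1$ has a solution with all variables in $[\frac12,2]$ [1].
- **(R2)** For a fixed number of variables, existential sentences are decidable in time polynomial in their length and in the degrees of their polynomials [17].
- **(R3)** A solvable system of quadratic equations and inequalities of total length $L$ has a solution whose coordinates have absolute value at most $2^{2^{\mathrm{poly}(L)}}$ [9, 18].

## 3 Centroid Quotients

Throughout this section, $n\ge1$ is the number of free parameters. We set
$$C=1-\frac{\lambda^7}{24n^2},\qquad c=1-C^2,\qquad \eta=\frac{c}{\lambda^2}\le\frac{\lambda^5}{12n^2}.$$

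### 3.1 Definitions

We start with the intended approximants.

**Definition 3.1.** For $x\in[0,1]^n$, the LMC $\mathcal Q_x$ has the initial state $r$, the states $v_i$ and $t_i$ for $i\in[n]$, and, if $n\ge2$, an absorbing state $\bot$. The states $t_i$ have label $b$, and all others have label $a$. The transitions are as follows.

- $r$ moves to each $v_i$ with probability $1/n$.
- $v_i$ moves to $r$ with probability $\eta x_i$, and to $t_i$ otherwise.
- $t_i$ moves to $\bot$ with probability $(i-1)/n$, and to $t_1$ otherwise.

The number of states is $k_n$, where $k_1=3$ and $k_n=2n+2$ for $n\ge2$.

The states $t_i$ serve to tell the $v_i$ apart using only two labels. The LMCs to be approximated are described by systems of equations.

**Definition 3.2.** A *scheme* consists of a finite set $U$ of *nodes*, a root $u_0\in U$, and a *rule* $(\rho_{u,i})_{i\in[n]}$ for each node $u$. Each $\rho_{u,i}$ is a rational distribution on $\{\mathsf{stop}\}\cup U^2$. The scheme is *linear* if only pairs of the form $(w,w)$ have positive probability. For $x\in[0,1]^n$, the *values* $F_u=F_u(x)$ are the solution of
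$$F_u=1-c+\frac cn\sum_{i=1}^n\Big(\rho_{u,i}(\mathsf{stop})(1-x_i)+x_i\sum_{w,w'}\rho_{u,i}(w,w')\max\{F_w,F_{w'}\}\Big).\tag{1}$$

The right-hand side of (1) is monotone, maps $[0,1]^U$ into $[1-c,1]^U$, and is a contraction with factor $c<1$ in the maximum norm. Hence the values exist and are unique.

**Definition 3.3.** The LMC $\mathcal M$ *of a scheme* has the initial state $u_0$. Its states are the nodes, states $z_i$ and $g_{i,w,w'}$ for $i\in[n]$ and $w,w'\in U$, and copies of the states $t_i$ and $\bot$ with their transitions. The remaining transitions are as follows.

- A node $u$ moves to $z_i$ with probability $\rho_{u,i}(\mathsf{stop})/n$, and to $g_{i,w,w'}$ with probability $\rho_{u,i}(w,w')/n$.
- $z_i$ moves to $t_i$.
- $g_{i,w,w'}$ moves to $t_i$ with probability $1-\eta$, and to each of $w,w'$ with probability $\eta/2$. If $w=w'$, these two probabilities add up.

The *projection* $\pi$ maps nodes to $r$, maps $z_i$ and $g_{i,w,w'}$ to $v_i$, and maps each copy to its original. Every state $s$ has the label of $\pi(s)$.

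The fibers of $\pi$ form a $2\eta$-perturbed bisimulation. Only the classes $\pi^{-1}(v_i)$ are inexact, since their members move to $\pi^{-1}(r)$ with probability either $0$ or $\eta$. Every probability $\eta x_i$ in between gives a centroid. Thus the $\mathcal Q_x$ are quotients of $\mathcal M$ for different choices of centroids.

### 3.2 Closest Approximants

The value of the root measures the quality of a choice of centroids.

**Lemma 3.4.** *Let $\mathcal M$ be the LMC of a scheme. If the scheme is linear or $x\in[0,\frac12]^n$, then $\delta(\mathcal M,\mathcal Q_x)\le1-F_{u_0}(x)$. Moreover, every state $s$ of $\mathcal M$ is within distance $\eta$ of the state $\pi(s)$ of $\mathcal Q_0$.*

Conversely, no other use of $k_n$ states does better.

**Theorem 3.5.** *Let $\mathcal M$ be the LMC of a scheme. For every LMC $\mathcal N$ with at most $k_n$ states there is an $x\in[0,1]^n$ with*
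$$\delta(\mathcal M,\mathcal N)\ge1-F_{u_0}(x).$$
*If $\delta(\mathcal M,\mathcal N)\le\eta$, then $x$ can be chosen such that $\eta x_i$ is a sum of transition probabilities of $\mathcal N$ whenever $x_i<1$.*

Intuitively, the states of $\mathcal Q_0$ are far apart compared to $\eta$. A good approximant needs a state near each of them and has none to spare. This determines, for every state of $\mathcal M$, its nearest state in $\mathcal N$, and the fixed point equation of $\delta$ then reduces to (1).

## 4 Approximants of Given Size

We now ask which functions occur as values. Write $G_u=F_u-C$, and let
$$\xi=\frac1{1+C},\qquad x^*=(\xi,\dots,\xi),\qquad y_i=1-\frac{x_i}{\xi},\qquad\kappa=\frac{c\,\xi}{n}.$$
Let $o$ be a node with $\rho_{o,i}(\mathsf{stop})=1-\xi$ and $\rho_{o,i}(o,o)=\xi$ for all $i$. All our schemes contain $o$.

**Lemma 4.1.** *We have $G_o=0$. Without changing the existing values, one can add to a scheme a node $u$ for which $G_u$ is any one of the following:*

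1. *$\pm\frac{c}{4n}\,y_i$, for a given sign and a given $i\in[n]$;*
2. *$\kappa\,x_i\max\{G_w,G_{w'}\}$, for given nodes $w,w'$ and a given $i\in[n]$;*
3. *a given rational convex combination of the functions $G_w$ of existing nodes.*

*Linearity is preserved, except by operation 2 with $w\ne w'$.*

The $y_i$ generate the ideal of polynomials that vanish at $x^*$. This gives the next lemma. Encodings of polynomials as Markov chains go back to Chonev [5] and are also used in [10].

**Lemma 4.2.** *For every rational polynomial $p$ with $p(x^*)=0$, there are a linear scheme, a node $u$ and a rational $e>0$ with $G_u=e\cdot p$. For bounded degree they can be computed in polynomial time. The factor $e$ can be replaced by any smaller positive rational.*

**Theorem 4.3.** *For every rational $\lambda\in(0,1]$, the problem $\mathrm{BA}_\lambda$ is $\exists\mathbb R$-complete. It is $\exists\mathbb R$-hard already for LMCs with two labels.*

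*Proof.* For membership we proceed as in [2]. Introduce real variables for the labels and transition probabilities of $\mathcal N$. For each pair of a state of $\mathcal M$ and a state of $\mathcal N$, introduce variables for a coupling and for a value $d\in[0,1]$. Require that the couplings witness $\Delta(d)\le d$, and that $d\le\varepsilon$ at the pair of initial states. This is an existential sentence of polynomial size. It is sound by (D1), and it is complete because we can take $d=\delta$.

For hardness, take a system as in (R1) with variables $X_1,\dots,X_n$, and substitute $X_i=\frac12+\frac32x_i$. Let $p$ be the sum of the squared differences of the two sides of the equations. Then $p\ge0$, its degree is at most four, and the system is solvable iff $p$ has a zero in $[0,1]^n$.

Lemma 4.2 gives a linear scheme whose root satisfies $G_{u_0}=e\,(p(x^*)-p)$. Let $\mathcal M$ be its LMC and $\varepsilon=1-C-e\,p(x^*)$, where we take $e$ small enough for $\varepsilon>0$. Then
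$$1-F_{u_0}(x)=\varepsilon+e\,p(x).\tag{2}$$
If $p(x)=0$, then $\delta(\mathcal M,\mathcal Q_x)\le\varepsilon$ by Lemma 3.4. If some $\mathcal N$ with at most $k_n$ states has $\delta(\mathcal M,\mathcal N)\le\varepsilon$, then Theorem 3.5 and (2) give an $x\in[0,1]^n$ with $p(x)\le0$. So $(\mathcal M,k_n,\varepsilon)$ is positive iff the system is solvable. ∎

The square-root-sum problem asks whether $\sum_i\sqrt{a_i}\ge b$ for given natural numbers. It belongs to $\exists\mathbb R$, so we obtain the answer to the questions of [2].

**Corollary 4.4.** *$\mathrm{BA}_\lambda$ is hard for square-root-sum under polynomial-time many-one reductions. It is in NP iff $\mathrm{NP}=\exists\mathbb R$.*

A recent preprint [15] places $\exists\mathbb R$ in the counting hierarchy, which then also contains $\mathrm{BA}_\lambda$. None of our results depends on this.

The construction also shows that closest approximants can be hard to write down.

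**Proposition 4.5.**

1. *For every real algebraic number $\alpha$ there is a rational LMC with two labels such that, in each of its closest approximants with at most three states, the transition probabilities generate a field containing $\alpha$.*
2. *For every $n$ there is a rational LMC of size polynomial in $n$ such that each of its closest approximants with at most $k_n$ states has a transition probability in $(0,2^{-2^{n-1}}]$.*

## 5 Fixed Size and Bounded Precision

For fixed $k$, an approximant has only constantly many parameters, which might suggest a polynomial-time algorithm. However, the minimization over couplings can split the range of one parameter into exponentially many pieces. We use these pieces to represent truth assignments.

A *monotone circuit* has as inputs rational polynomials of degree at most two in one variable $x$. Each gate computes either the maximum of two values or a linear combination with nonnegative rational coefficients.

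**Lemma 5.1.** *From a 3-CNF formula one can compute in polynomial time a monotone circuit for a function $\Phi$ with the following properties. If the formula is satisfiable, then $\Phi(x)\ge\frac18$ for some $x\in[\frac14,\frac38]$. Otherwise, $\Phi\le0$ on $[0,1]$.*

The proof uses the expansion of $x^2$ in iterates of the tent map, which is familiar from the work of Yarotsky [21]. That a single nonconvex direction can cause NP-hardness is known for quadratic programming [14, 16]. Here we need a construction that uses no linear constraints, only maxima and nonnegative combinations.

**Theorem 5.2.** *For every rational $\lambda\in(0,1]$ and every fixed $k\ge3$, the problem $\mathrm{BA}_\lambda$ is NP-complete. For $k=3$ it is NP-hard already for LMCs with two labels.*

*Proof sketch.* For $n=1$, Lemma 4.1 simulates the circuit layer by layer, up to a nonnegative factor that is common to each layer. Lemma 3.4 and Theorem 3.5 then transfer the gap of Lemma 5.1 to approximants with three states. For membership, we guess the combinatorial type of optimal couplings and apply (R2). Appendix C contains the full proof.

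**Remark 5.3.** For $n=1$, equation (1) is the Bellman equation for maximal reachability in a Markov decision process whose probabilities are affine in one parameter. So it is NP-hard to decide whether some parameter value and some scheduler achieve a given reachability probability, even with a single parameter. An NP upper bound for a fixed number of parameters is given in [10].

Finally, we show that the step from NP to $\exists\mathbb R$ is caused by exactness alone. The *gap version* of $\mathrm{BA}_\lambda$ has an additional rational input $\zeta>0$, written in binary. Positive instances must be accepted. An instance must be rejected if every $\mathcal N$ with at most $k$ states has $\delta(\mathcal M,\mathcal N)>\varepsilon+\zeta$.

**Theorem 5.4.** *For every rational $\lambda\in(0,1]$, the gap version of $\mathrm{BA}_\lambda$ is NP-complete as a promise problem.*

For $\lambda=1$ the distance is discontinuous in the transition probabilities (see [7]), so naive rounding of an approximant does not give a certificate. We instead round the weights of a convex combination, which preserves all coupling constraints exactly. The use of floating-point certificates follows Frederiksen and Miltersen [8].

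## 6 Conclusion and Future Work

We classified the bounded approximant problem for all rational discount factors. It is $\exists\mathbb R$-complete in general, and NP-complete if the size is a constant $k\ge3$ or if an error given in binary is allowed. The hard instances come with a perturbed bisimulation whose classes are known in advance. Their difficulty lies entirely in the choice of centroids, which is the easy step for the perturbation-based problems of [11, 19].

The case $k=1$ is trivial. For $k=2$ we have membership in NP but no matching lower bound. The gap in our reduction for $k=3$ is exponentially small, so the complexity of inverse-polynomial error for fixed $k$ and $\lambda=1$ also remains open.

## A Proofs of Section 3

**Proof of Lemma 3.4.** On pairs of a state of $\mathcal M$ and a state of $\mathcal Q_x$, define
$$d(u,r)=1-F_u,\qquad d(z_i,v_i)=\lambda\eta x_i,\qquad d(g_{i,w,w'},v_i)=\lambda\eta\big(1-x_i\max\{F_w,F_{w'}\}\big).$$
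Let $d(t_i,t_i)=d(\bot,\bot)=0$, and let $d=1$ on all other pairs. We verify $\Delta(d)\le d$ by giving a coupling for each pair $(s,\pi(s))$.

- For $(t_i,t_i)$ and $(\bot,\bot)$, couple every successor with its copy.
- For $(z_i,v_i)$, put mass $1-\eta x_i$ on $(t_i,t_i)$ and mass $\eta x_i$ on $(t_i,r)$. The cost is $\eta x_i$.
- For $(g_{i,w,w'},v_i)$, assume $F_w\ge F_{w'}$. Put mass $1-\eta$ on $(t_i,t_i)$ and mass $\eta x_i$ on $(w,r)$. This is possible because $x_i\le\frac12$ or $w=w'$. (In a linear scheme, the states with $w\neq w'$ are unreachable, and for $x\ne0$ we leave $d=1$ there.) The remaining mass $\eta(1-x_i)$ costs at most $1$ per unit. The total cost is at most $\eta(1-x_iF_w)$.
- For $(u,r)$, couple each successor $s$ with $\pi(s)$. This is a coupling because $u$ enters each class $\pi^{-1}(v_i)$ with probability $1/n$. Since $c=\lambda^2\eta$, the cost multiplied by $\lambda$ is
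$$\frac cn\sum_i\Big(\rho_{u,i}(\mathsf{stop})\,x_i+\sum_{w,w'}\rho_{u,i}(w,w')\big(1-x_i\max\{F_w,F_{w'}\}\big)\Big).\tag{3}$$
By (1), this equals $1-F_u$.

Hence $\delta\le d$ by (D1). For $x=0$ we have $d(s,\pi(s))\le\eta$ for all $s$, because $1-F_u\le c\le\eta$. ∎

**Proof of Theorem 3.5.** Since $1-F_{u_0}(x)\le\eta$ for every $x$, we may assume $\delta(\mathcal M,\mathcal N)\le\eta$.

*Step 1: The states of $\mathcal Q_0$ are far apart.* For the label $a$, the vectors $(h_0,h_1,h_2)$ of $r$, $v_i$, $t_i$ and $\bot$ are, respectively,
$$(1,1,0),\qquad\Big(1,0,\frac{i-1}n\Big),\qquad\Big(0,\frac{i-1}n,\frac{i-1}n\Big),\qquad(1,1,1).$$
Any two of them differ by at least $1/n$ in some coordinate. By (D2), distinct states of $\mathcal Q_0$ have distance at least $\gamma=\lambda^2/n$.

*Step 2: $\mathcal N$ has one state per class.* By Lemma 3.4 and the triangle inequality, $\delta(\mathcal Q_0,\mathcal N)\le2\eta$. Let $\nu(r)$ be the initial state of $\mathcal N$. Apply (D3) along the transitions $r\to v_i$, $v_i\to t_i$ and $t_n\to\bot$, whose probabilities are $1/n$, $1$ and at least $\frac12$. For every state $q$ of $\mathcal Q_0$, we obtain a state $\nu(q)$ of $\mathcal N$ with
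$$\delta(q,\nu(q))\le\beta:=4n\eta/\lambda^3.$$
By the choice of $\eta$,
$$2(\beta+\eta)\le10n\eta/\lambda^3<\gamma.$$
Thus $\nu$ is injective, and it is bijective because $\mathcal N$ has at most $k_n$ states. It preserves labels because $\beta<1$.

For a state $s$ of $\mathcal M$, put $d(s)=\delta(s,\nu(\pi(s)))$. Then $d(s)\le\eta+\beta$, whereas $\delta(s,\nu(q))\ge\gamma-\eta-\beta>\eta+\beta$ for $q\ne\pi(s)$. Consequently,
$$\delta(s,t)\ge d(s)\quad\text{for every state }t\text{ of }\mathcal N.\tag{4}$$

*Step 3: Comparison with (1).* Let $\theta_i$ be the probability that $\nu(v_i)$ moves to a state with label $a$, and let $x_i=\min\{1,\theta_i/\eta\}$. For nodes $u$, write $f_u=1-d(u)$. We bound the cost of arbitrary couplings from below.

The only successor of $z_i$ has label $b$. Hence
$$d(z_i)\ge\lambda\theta_i\ge\lambda\eta x_i.$$

Next, take a coupling for $g_{i,w,w'}$ and $\nu(v_i)$, and let $\mu$ be its mass on pairs in which both states have label $a$. Then $\mu\le\min\{\eta,\theta_i\}=\eta x_i$. By (4), these pairs cost at least $1-\max\{f_w,f_{w'}\}$ per unit. The remaining mass $\eta-\mu$ of $w$ and $w'$ is paired with label $b$ and costs $1$ per unit. Hence
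$$d(g_{i,w,w'})\ge\lambda\big(\eta-\mu\max\{f_w,f_{w'}\}\big)\ge\lambda\eta\big(1-x_i\max\{f_w,f_{w'}\}\big).$$

For a node $u$, inequality (4) gives $d(u)\ge\lambda\sum_sP(u)(s)\,d(s)$. Inserting the two previous bounds shows that $d(u)$ is at least the expression (3) with $f$ in place of $F$. In other words, $f\le\Theta(f)$, where $\Theta$ is the right-hand side of (1).

As $\Theta$ is a monotone contraction, $f\le\Theta^j(f)$ for all $j$, and $\Theta^j(f)$ converges to $F(x)$. Therefore $\delta(\mathcal M,\mathcal N)=1-f_{u_0}\ge1-F_{u_0}(x)$. Finally, $x_i<1$ implies $\eta x_i=\theta_i$, which is a sum of transition probabilities of $\mathcal N$. ∎

## B Proofs of Section 4

**Proof of Lemma 4.1.** We have $1-\xi=C\xi$, so $(1-\xi)(1-x_i)+\xi x_iC=1-\xi$. With $F_o=C$, the right-hand side of (1) for $o$ is therefore $1-c\,\xi=1-(1-C)=C$. By uniqueness, $G_o=0$.

No existing rule refers to a new node, so the existing values stay the same.

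1. Take the rule of $o$, and in coordinate $i$ move probability $\pm\frac14$ from $(o,o)$ to $\mathsf{stop}$. This is possible because $\frac12<\xi<\frac34$. The value changes by $\pm\frac c{4n}(1-x_i-Cx_i)=\pm\frac c{4n}y_i$.
2. Take the rule of $o$, and in coordinate $i$ replace $(o,o)$ by $(w,w')$. The value changes by $\frac cn\,\xi\,x_i(\max\{F_w,F_{w'}\}-C)=\kappa x_i\max\{G_w,G_{w'}\}$.
3. Take the same convex combination of the rules. The right-hand side of (1) is affine in the rule. ∎

**Proof of Lemma 4.2.** Since $x_i-\xi=-\xi y_i$, telescoping gives
$$x_{i_1}\cdots x_{i_m}-\xi^m=-\sum_{j=1}^m\xi^{m-j+1}\,x_{i_1}\cdots x_{i_{j-1}}\,y_{i_j}.$$
Hence $p=p-p(x^*)=\sum_ja_jp_j$, where the $a_j$ are nonzero rationals and each $p_j$ is a monomial times some $y_i$.

Operation 1, followed by operation 2 with $w=w'$ for each factor of the monomial, yields a node with $G=e_j\operatorname{sgn}(a_j)\,p_j$ for a rational $e_j>0$. Let $e=(1+\sum_j|a_j|/e_j)^{-1}$. Combine these nodes with weights $e|a_j|/e_j$, and give $o$ the weight $e$. The result has $G=e\cdot p$. A further combination with $o$ decreases $e$ as desired. For bounded degree, all sizes are polynomial. ∎

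**Proof of Proposition 4.5.** Let $p\ge0$ be a rational polynomial whose only zero in $[0,1]^n$ is a point $\hat x\in(0,1)^n$. Construct $\mathcal M$ and $\varepsilon$ as in Theorem 4.3. By (2), Lemma 3.4 and Theorem 3.5, the least distance achievable with $k_n$ states is $\varepsilon\le\eta$. For a closest approximant, the point $x$ of Theorem 3.5 satisfies $p(x)=0$, so $x=\hat x$. Thus each $\eta\hat x_i$ is a sum of transition probabilities of the approximant.

For the first claim, let $n=1$. Choose a rational interval that contains $\alpha$ in its interior and contains no other root of its minimal polynomial. Rescale this interval to $[0,1]$, and let $p$ be the square of the rescaled polynomial.

For the second claim, take $p=(x_1-\frac12)^2+\sum_{i<n}(x_{i+1}-x_i^2)^2$. Then $\hat x_n=2^{-2^{n-1}}$. ∎

## C Proofs of Section 5

**Proof of Lemma 5.1.** Let $T_0=x$ and $T_j=|2T_{j-1}-1|$, so that $T_j\in[0,1]$ for $x\in[0,1]$. Define a monotone circuit by
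$$A_0=x,\quad B_0=0,\qquad A_j=\max\{4A_{j-1}-1,\ 4B_{j-1}+1\},\qquad B_j=2(A_{j-1}+B_{j-1}),$$
where the constants $\pm1$ are inputs. Put $H_j=A_j+B_j$. By induction, $A_j-B_j=T_j$. Hence
$$H_j=T_j+4H_{j-1}=A_j+2H_{j-1}.$$
The first expression and the identity $4T_{j-1}(1-T_{j-1})=1-T_j^2$ give, by induction,
$$H_j=4^jx^2+\frac{4^j-1}3+T_j(1-T_j).\tag{5}$$
The second expression gives, for $i\le J$ and any $m$,
$$H_J\pm mT_i=\sum_{j=i+1}^J2^{J-j}A_j+(2^{J-i}\pm m)A_i+(2^{J-i}\mp m)B_i.\tag{6}$$

Let the formula have $\ell$ variables and $m\ge1$ clauses. Let $L$ be minimal with $2^L\ge8m$, and let $J=(\ell+1)L$. Give the $j$-th variable the value $T_{jL}$ and its negation the value $1-T_{jL}$. Since $2^{J-jL}\ge m$, the coefficients in (6) are nonnegative for $i=jL$. So $H_J+m\cdot\mathrm{val}(\mathit{lit})$ is computed by a monotone circuit for every literal $\mathit{lit}$. The same then holds for
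$$\Phi=\frac1m\sum_{\text{clauses }K}\ \max_{\mathit{lit}\in K}\big(H_J+m\cdot\mathrm{val}(\mathit{lit})\big)+\Big(\frac14-m-4^Jx^2-\frac{4^J-1}3\Big),$$
where the last bracket is an input. By (5),
$$\Phi=T_J(1-T_J)+\sum_K\max_{\mathit{lit}\in K}\mathrm{val}(\mathit{lit})-m+\frac14.$$

Suppose that the formula is unsatisfiable, and let $x\in[0,1]$. Round the values of the variables to the nearest truth values. Some clause is violated, and all its literals have value at most $\frac12$. Thus $\Phi(x)\le\frac14+(m-\frac12)-m+\frac14=0$.

Suppose that the formula has a satisfying assignment. The $L$-fold iterate of $t\mapsto|2t-1|$ maps each dyadic interval of length $2^{-L}$ onto $[0,1]$. Taking preimages, we can therefore choose $T_{\ell L},\dots,T_{2L},T_L$ in this order, each within $2^{-L}$ of the truth value of its variable. A last preimage gives $x\in[\frac14,\frac14+2^{-L}]\subseteq[\frac14,\frac38]$. Every clause then has a literal of value at least $1-\frac1{8m}$, so $\Phi(x)\ge\frac18$. ∎

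The two upper bounds use the following standard description of $\delta$ (cf. [4]). Fix the states, the labels and the initial state of $\mathcal N$. Call a pair $(s,q)$ of states of $\mathcal M$ and $\mathcal N$ *matching* if the labels agree. Let $\Pi$ be the rational polytope of all $(\theta,\omega)$, where $\theta$ is a transition matrix for $\mathcal N$ and $\omega_{s,q}\in\Omega(P(s),\theta(q))$ for every matching pair. Consider the linear system
$$d(s,q)=\begin{cases}\lambda\sum_{s',q'}\omega_{s,q}(s',q')\,d(s',q')&\text{if }(s,q)\text{ is matching},\\1&\text{otherwise.}\end{cases}\tag{7}$$
Its least nonnegative solution is the probability of reaching a non-matching pair in the chain that follows $\omega$ and halts with probability $1-\lambda$ in each step. Let $V(\theta,\omega)$ be this probability at the initial pair.

The least solution satisfies $\Delta(d)\le d$, so it is at least $\delta$ by (D1). If every $\omega_{s,q}$ attains the minimum in $\Delta(\delta)$, then $\delta$ solves (7), and the two coincide. Such couplings can be chosen among the vertices of $\Omega(P(s),\theta(q))$. In particular, $\delta(\mathcal M,\mathcal N)=\min_\omega V(\theta,\omega)$.

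**Proof of Theorem 5.2.**

*NP-hardness for $k=3$.* Let $n=1$ and $y=y_1$, and take the circuit of Lemma 5.1. By inserting copy gates, arrange it in polynomially many layers $0,\dots,D$. Layer $0$ consists of the inputs and layer $D$ contains $\Phi$. Each gate of layer $j+1$ has the form
$$\max\Big\{\sum_ha_hh,\ \sum_ha'_hh\Big\},$$
where $h$ ranges over layer $j$ and all coefficients are nonnegative. Let $R\ge1$ be a rational upper bound on all sums $\sum_ha_h$ and $\sum_ha'_h$.

We construct rationals $e_j>0$ and, for each gate $h$ of layer $j$, a node with
$$G=e_j\,x^jy^2\,h(x).$$
For $j=0$, the polynomial $y^2h$ has degree at most four and vanishes at $\xi$. So Lemma 4.2 applies, with a common factor $e_0$.

For the inductive step, use operation 3 with weights $a_h/R$ and the remaining weight on $o$. This gives a node with $G=(e_j/R)\,x^jy^2\sum_ha_hh$, and we do the same for $a'$. Since $x^jy^2\ge0$, operation 2 applied to these two nodes gives the required node, with $e_{j+1}=\kappa e_j/R$. All numbers have polynomial bit length.

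Make the node of $\Phi$ the root, and let $\mathcal M$ be the LMC of the scheme. Put $\zeta_0=e_D4^{-D}/128$ and $\varepsilon=1-C-\zeta_0$.

If the formula is satisfiable, take $x\in[\frac14,\frac38]$ with $\Phi(x)\ge\frac18$. There $y\ge\frac14$, so $G_{u_0}(x)\ge\zeta_0$. Lemma 3.4 yields $\delta(\mathcal M,\mathcal Q_x)\le\varepsilon$.

If the formula is unsatisfiable, then $G_{u_0}\le0$ on $[0,1]$. By Theorem 3.5, every $\mathcal N$ with at most three states satisfies
$$\delta(\mathcal M,\mathcal N)\ge1-C=\varepsilon+\zeta_0.\tag{8}$$

*From $k$ to $k+1$.* Let $\varepsilon<1$. Obtain $\mathcal M'$ from $\mathcal M$ by adding a new initial state that has a fresh label and moves to $s_{init}$. We claim that $(\mathcal M,k,\varepsilon)$ is positive iff $(\mathcal M',k+1,\lambda\varepsilon)$ is positive.

For the forward direction, extend the approximant in the same way. Conversely, let $\delta(\mathcal M',\mathcal N')\le\lambda\varepsilon$. The initial state of $\mathcal N'$ has the fresh label. By (D3), some state $q$ of $\mathcal N'$ has $\delta(s_{init},q)\le\varepsilon$. Delete all states with the fresh label, redirect their incoming transitions to $q$, and make $q$ initial. The deleted states had distance $1$ from every state of $\mathcal M$, so the old distances still satisfy $\Delta(d)\le d$. By (D1), we obtain an approximant of $\mathcal M$ with at most $k$ states and distance at most $\varepsilon$.

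*NP-membership.* Guess the labels of $\mathcal N$. One extra symbol suffices for all labels that do not occur in $\mathcal M$.

Every vertex of $\Omega(P(s),\theta(q))$ is supported on a spanning tree of the complete bipartite graph between the two state sets. Given the tree, its entries are rational affine functions of $\theta$. Guess such a tree for each matching pair, and guess a set $Z$ of matching pairs.

Set $d=0$ on $Z$. Then (7) becomes a square linear system for the other matching pairs, with coefficients affine in $\theta$. Accept iff there is a stochastic matrix $\theta$ such that

1. all entries of all $\omega_{s,q}$ are nonnegative;
2. $\omega_{s,q}$ is supported on $Z$ whenever $(s,q)\in Z$;
3. the square system is nonsingular, and the resulting value of $d$ at the initial pair is at most $\varepsilon$.

By Cramer's rule, these are sign conditions on polynomials of polynomial degree in $k^2$ variables. For fixed $k$, the polynomials can be computed by interpolation, and the test runs in polynomial time by (R2).

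If the test succeeds, the least solution of (7) vanishes on $Z$ and solves the square system. Hence $\delta(\mathcal M,\mathcal N)\le V(\theta,\omega)\le\varepsilon$.

Conversely, given an approximant within distance $\varepsilon$, choose optimal vertex couplings and let $Z$ be the set of pairs at distance zero. Conditions 1 and 2 hold. If the square system were singular, then $\lambda=1$ and some nonempty set of matching pairs outside $Z$ would be closed under $\omega$. The least solution of (7), which is $\delta$, would vanish on this set. This contradicts the choice of $Z$, so condition 3 holds as well. ∎

**Proof of Theorem 5.4.** Hardness follows from (8) with $\zeta=\zeta_0/2$.

For membership, guess the labels of $\mathcal N$. In a positive instance, some point of $\Pi$ has $V\le\varepsilon$. By Carathéodory's theorem, it is a combination $\sum_jw_j\mathbf p_j$ of polynomially many vertices $\mathbf p_j$ of $\Pi$ with positive weights. The vertices have polynomial bit length.

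Fix these vertices, and consider the following system in variables $w_j$, $w'_j$ and $d$:

- $w_j\ge0$, $\ w_jw'_j=1$ and $\sum_jw_j=1$;
- $d\ge0$ solves (7) for the point $\sum_jw_j\mathbf p_j$;
- $d\le\varepsilon$ at the initial pair.

It is quadratic, solvable and of polynomial size. Applying (R3) to the $w'_j$, we may assume $w_j\ge2^{-2^{\mathrm{poly}}}$ for all $j$.

For arbitrary positive weights, let $W(w)=V\big(\sum_jw_j\mathbf p_j/\sum_jw_j\big)$. The transition graph of the chain on pairs does not depend on $w$. Merge the non-matching pairs into one absorbing state. Merge the halting state and all pairs that cannot reach a non-matching pair into another. If the initial pair is among the merged ones, then $W$ is constantly $1$ or $0$.

Otherwise, eliminate the remaining non-initial states one at a time. Eliminating $q$ adds
$$\frac{a_{sq}\,a_{qt}}{\sum_{t'\ne q}a_{qt'}}$$
to the transition probability $a_{st}$, and the denominator is positive. At the end, $W$ is the probability of the edge from the initial pair to the first absorbing state, divided by the total probability of its edges to the two absorbing states. Omitting zero entries, we have expressed $W$ by a straight-line program of polynomial length $L$ that only adds, multiplies and divides positive numbers.

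Suppose that every input and every intermediate result is perturbed by a factor in $[\exp(-\tau),\exp(\tau)]$. Each operation at most doubles the logarithmic error and then adds $\tau$. So the logarithmic error of the output is at most $2^{L+1}\tau$. Likewise, each operation at most doubles the magnitude of the binary exponents, up to an additive constant. Floating-point numbers with mantissas and exponents of length polynomial in the input therefore suffice for two purposes: rounding the weights changes $W$ by at most $\zeta/4$, and $W$ can be evaluated with error at most $\zeta/4$.

The verifier guesses the points $\mathbf p_j$ and positive floating-point weights. It checks that $\mathbf p_j\in\Pi$, and accepts iff the computed value is at most $\varepsilon+\zeta/2$. Every positive instance is accepted for some guess. Conversely, acceptance exhibits a point of $\Pi$ with $V\le\varepsilon+\zeta$, and hence an approximant within distance $\varepsilon+\zeta$. ∎
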